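\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[round]{natbib}
\usepackage{xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{problem}{Problem}
\newcommand{\ctc}{\texttt{coarse-thresh-c}\xspace}
\newcommand{\sgc}{\texttt{stoch-greedy-c}\xspace}
\newcommand{\filt}{\texttt{stream-c}\xspace}
\newcommand{\OPT}{\mathit{OPT}}

\title{Short Proofs of Bicriteria Guarantees for the Submodular Cover Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit Submodular Cover (SCP), the problem of reaching a prescribed value of a
submodular function with the fewest elements. The main theorem of Chen and Crawford
gives a fast bicriteria approximation for monotone SCP by sampling, guessing the
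optimal size, and running independent copies. We make three contributions:
(i) We obtain the same guarantee, with no failure probability and a smaller query
bound, from a deterministic algorithm whose analysis is a single invariant;
(ii) We give a short proof for their randomized algorithm itself; and
(iii) We give a short proof of their theorem for non-monotone SCP.
All proofs are self-contained.
\end{abstract}

\section{Introduction}
A function $f$ on the subsets of an $n$-element set $U$ is \emph{submodular} if the
gain $f(S\cup\{u\})-f(S)$ of an element $u\notin S$ can only decrease as $S$ grows.
It is \emph{monotone} if these gains are never negative. Coverage functions have both
properties, while graph cuts have only the first. We study the following problem.

\begin{problem}[Submodular Cover (SCP)]
Given a submodular $f:2^U\to\mathbb{R}_{\geq0}$ and a target $\tau\leq\max f$,
find a smallest set $\OPT$ with $f(\OPT)\geq\tau$.
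\end{problem}

The main theorem of \citet[Theorem 3]{CC} concerns monotone SCP (MSCP). With
probability at least $1-\delta$, their algorithm \sgc returns a set $S$ with
\[
 f(S)\geq(1-\epsilon)\tau,\qquad |S|\leq(1+\alpha)\lceil\ln(3/\epsilon)\rceil\,|\OPT|,
\]
after
$O\big(\frac{\alpha}{1+\alpha}\,n\ln(1/\delta)\ln^2(3/\epsilon)\log_{1+\alpha}|\OPT|\big)$
queries. Their proof has four stages: a comparison of a sampled element with an
auxiliary optimum, a recursion in expectation, an amplification by independent copies,
and a count of queries over the guesses of $|\OPT|$. Sampling is used because their
deterministic threshold algorithm pays a factor $1/\epsilon$ in queries.

This factor can be avoided without sampling. Our contributions are as follows.
\begin{itemize}
\item[(i)] We prove the guarantee above, for all values of its parameters, with no
sampling, guesses or copies (Theorem~\ref{thm:det}). One invariant bounds both the
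size of the solution and the number of queries. This is our main simplification.
\item[(ii)] Since the original theorem names a particular algorithm, we also prove it
for \sgc (Theorem~\ref{thm:stoch}). This proof keeps the original outline but needs
no auxiliary optimum. It also accounts for rounding, which the original omits.
\item[(iii)] We prove their guarantee for non-monotone SCP \citep[Theorem 4]{CC} by a
single argument by contradiction (Theorem~\ref{thm:stream}). It yields the stated
ratio $(1+\alpha)2/\epsilon$, where the appendix of their arXiv version derives
$(1+\alpha)(2/\epsilon+1)$.
\end{itemize}
We do not treat their results on regularized objectives.

\subsection{Preliminary definitions}
We use the following notation:
(i) $k=|\OPT|$, and we assume $k\geq1$, since otherwise $\emptyset$ is optimal;
(ii) $\Delta f(S,u)=f(S\cup\{u\})-f(S)$, which costs one query when $f(S)$ is stored;
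(iii) $f_\tau=\min\{f,\tau\}$, and $D(S)=\tau-f_\tau(S)\in[0,\tau]$ is the
\emph{deficit} of $S$;
(iv) An $(a,b)$-bicriteria approximation is a set $S$ with $|S|\leq ak$ and
$f(S)\geq b\tau$;
(v) The parameters are $\epsilon,\delta\in(0,1)$ and $\alpha>0$, and
\[
 L=\ln(3/\epsilon)>1,\qquad m=\lceil\log_2(1/\delta)\rceil,\qquad
 H=1+\tfrac{\alpha}{1+\alpha}\log_{1+\alpha}k .
\]
The query bound of \citeauthor{CC} then reads $O(mnL^2H)$. The additive $1$ in $H$
has to be understood in their bound, which would otherwise vanish at $k=1$. It affects
only the constant once $k\geq\max\{2,1+\alpha\}$.

If pairwise disjoint sets $A_1,\dots,A_t$ are added to a set $B$ one at a time, then
submodularity gives
\begin{equation}\label{eq:sub}
 f(B\cup A_1\cup\dots\cup A_t)-f(B)\leq\sum_{j=1}^t\big(f(B\cup A_j)-f(B)\big).
\end{equation}
For monotone $f$, taking the $A_j$ to be the singletons of $\OPT$ gives
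\begin{equation}\label{eq:def}
 D(S)\leq\sum_{o\in\OPT}\Delta f(S,o).
\end{equation}

\subsection{Related Work}
The greedy algorithm for MSCP was analyzed by \citet{Wolsey}, and the geometric decay
of the deficit that we use is the classical greedy argument. Decreasing thresholds
were used for set cover by \citet{CKW} and for submodular maximization by \citet{BV};
see also \citet{LFKK}. The closest predecessors of Theorem~\ref{thm:det} are the
threshold algorithm of \citet[Theorem 1]{CC} and that of \citet{SY} for covering on
the integer lattice. The latter already separates the decay of the threshold from the
coverage error. Neither the threshold method nor its invariant is new. Our observation
is that, with the right rate of decay, they imply the guarantee for which sampling had
been used.

Stochastic greedy, and the idea of Lemma~\ref{lem:sample} below, are due to
\citet{MBKVK}. \citet{NTGP} adapt it to a generalization of MSCP, again with sampling
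and guessing.

For non-monotone functions, keeping several disjoint solutions goes back to
\citet{AEFNS}, and was applied to SCP by \citet{Crawford}; see \citet{FK} for later
progress. The last step in the proof of Lemma~\ref{lem:stream} is the disjoint-sets
inequality of that line of work, a relative of the sampling lemma of \citet{BFNS}.

\section{Algorithms and Theoretical Guarantees}\label{sec:alg}
Section~\ref{sec:mono} treats MSCP, first deterministically and then with \sgc.
Section~\ref{sec:non} treats general SCP. The proofs are in the appendix.

\subsection{Monotone submodular cover}\label{sec:mono}
Our algorithm \ctc (Algorithm~\ref{alg:det}) maintains one set. It passes repeatedly
over $U$, takes every element whose gain reaches a threshold $w$, and divides $w$ by
$\beta$ between passes. Note that $\beta>1$, because $\ln3>1$.

\begin{algorithm}[ht]
\caption{\ctc}\label{alg:det}
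\textbf{Input}: $\epsilon,\alpha,\tau$\\
\textbf{Output}: $S\subseteq U$
\begin{algorithmic}[1]
\State $\beta\gets(1+\alpha)(L-1)/\ln(1/\epsilon)$, \ $S\gets\emptyset$, \ $w\gets\tau$
\While{$f(S)<(1-\epsilon)\tau$}
  \State $w\gets w/\beta$
  \For{$u\in U$}
    \If{$f(S)<(1-\epsilon)\tau$ and $\Delta f(S,u)\geq w$} $S\gets S\cup\{u\}$
    \EndIf
  \EndFor
\EndWhile
\State \textbf{return} $S$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:det}
On every instance of MSCP, \ctc returns a
$((1+\alpha)\ln(3/\epsilon),\,1-\epsilon)$-bicriteria approximation after
$O(nL(L+H))$ queries.
\end{theorem}

Since $L+H\leq2LH$, Theorem~\ref{thm:det} contains the guarantee of \citeauthor{CC}
for every $\delta$. In the query bound, the factor $m$ disappears and the product $LH$
becomes a sum.

The key point is that $\beta$ affects the size of the solution but not its value,
because the algorithm runs until the target is reached. The size turns out to be about
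$\beta k\ln(1/\epsilon)$, and we are allowed at least $k\ln(3/\epsilon)$. So $\beta-1$
can be of order $1/L$, whereas \citeauthor{CC} take it of order $\epsilon$. The
analysis rests on the following invariant.

\begin{lemma}\label{lem:inv}
Throughout the pass of \ctc with threshold $w$, we have $D(S)\leq\beta kw$.
\end{lemma}

As a lower bound on $w$, the invariant says that each insertion makes good progress.
As an upper bound on $D(S)$, it says that few passes are needed.

We next turn to \sgc (Algorithm~\ref{alg:stoch}). Its guesses for $k$ are
$(1+\alpha),(1+\alpha)^2,\dots$, and the guess $g$ is raised as soon as the round
number exceeds $Lg$. For real $r>0$, we accordingly write $g_r$ for the least guess
with $r\leq Lg_r$.

\begin{algorithm}[ht]
\caption{\sgc \citep{CC}}\label{alg:stoch}
\textbf{Input}: $\epsilon,\delta,\alpha,\tau$\\
\textbf{Output}: $S\subseteq U$
\begin{algorithmic}[1]
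\State $S_1,\dots,S_m\gets\emptyset$, \ $r\gets1$
\While{$f(S_i)<(1-\epsilon)\tau$ for every $i$}
  \For{$i=1,\dots,m$}
    \State draw a fresh uniformly random $R\subseteq U$ of size
           $\min\{n,\lceil nL/g_r\rceil\}$
    \State add to $S_i$ an element $u\in R$ maximizing $\Delta f_\tau(S_i,u)$
  \EndFor
  \State $r\gets r+1$
\EndWhile
\State \textbf{return} a smallest $S_i$ with $f(S_i)\geq(1-\epsilon)\tau$
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Theorem 3 of \citealp{CC}]\label{thm:stoch}
On every instance of MSCP, with probability at least $1-\delta$, \sgc returns a
$((1+\alpha)\lceil\ln(3/\epsilon)\rceil,\,1-\epsilon)$-bicriteria approximation after
$O(mnL^2H)$ queries.
\end{theorem}

The proof compares each sample directly with $\OPT$, as follows.

\begin{lemma}\label{lem:sample}
Let $f$ be monotone, $S\subseteq U$ and $\rho\in(0,1]$. Let $R\subseteq U$ be
uniformly random of a fixed size $s\geq\rho n$, and let $u\in R$ maximize
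$\Delta f_\tau(S,u)$. Then
\[
 \mathbb{E}[D(S\cup\{u\})]\leq(1-q)D(S),\qquad\text{where }q=\frac{1-(1-\rho)^k}{k}.
\]
\end{lemma}

\subsection{Non-monotone submodular cover}\label{sec:non}
The algorithm \filt of \citeauthor{CC} keeps $p=\lceil2/\epsilon\rceil$ disjoint sets
$S_1,\dots,S_p$, initially empty, with union $W$. It makes one pass over $U$ for each
guess $g=(1+\alpha),(1+\alpha)^2,\dots$. In this pass, an element $u\notin W$ is added
to one set $S_j$ satisfying
\[
 |S_j|<2g/\epsilon\qquad\text{and}\qquad\Delta f(S_j,u)\geq\epsilon\tau/(2g),
\]
if there is such a set. After the pass, the algorithm maximizes $f$ exactly over the
subsets of $W$ with at most $2g/\epsilon$ elements. It returns the maximizer if its
value is at least $(1-\epsilon)\tau$.

\begin{theorem}[Theorem 4 of \citealp{CC}]\label{thm:stream}
On every instance of SCP, \filt returns a
$((1+\alpha)2/\epsilon,\,1-\epsilon)$-bicriteria approximation after at most
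$\max\{1,\lceil\log_{1+\alpha}k\rceil\}$ passes. Each pass evaluates at most $pn$
gains and solves one exact maximization on at most
$p\lceil2(1+\alpha)k/\epsilon\rceil$ elements.
\end{theorem}

These are the original bounds with the ceilings written out. They follow from the next
lemma. If the lemma failed, each $S_j$ would lower the value of $\OPT$ by more than a
$1/p$ fraction, and together they would make it negative.

\begin{lemma}\label{lem:stream}
After a pass with $g\geq k$, some $X\subseteq W$ has $|X|\leq2g/\epsilon$ and
$f(X)\geq(1-\epsilon)\tau$.
\end{lemma}

\section{Appendix for Section \ref{sec:alg}}
We prove the results in the order in which they were stated. The three theorems are
independent of one another.

\subsection{Additional content for Section \ref{sec:mono}}
We begin with the complete analysis of \ctc.

\begin{proof}[Proof of Lemma~\ref{lem:inv}]
In the first pass, $D(S)\leq\tau=\beta w$. In a later pass, every $o\notin S$ was
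rejected in the preceding pass because its gain was below $\beta w$. Gains only
decrease, so \eqref{eq:def} gives $D(S)\leq k\beta w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Pass $j$ has $w=\tau\beta^{-j}$ and starts with $D(S)>\epsilon\tau$. By
Lemma~\ref{lem:inv}, $\epsilon<k\beta^{1-j}$. So the algorithm stops, with
$f(S)\geq(1-\epsilon)\tau$, after at most $1+\ln(k/\epsilon)/\ln\beta$ passes of at
most $n$ queries each.

Every insertion but the last lowers the deficit by at least $w\geq D(S)/(\beta k)$ and
leaves it above $\epsilon\tau$. Hence $\epsilon<e^{-(|S|-1)/(\beta k)}$, that is,
\[
 |S|<\beta k\ln(1/\epsilon)+1=(1+\alpha)(L-1)k+1\leq(1+\alpha)Lk.
\]

It remains to substitute $\beta=(1+\alpha)(L-1)/(L-\ln3)$ into the number of passes.
From $\ln x\geq1-1/x$ and $\ln3-1>1/11$ we get
\[
 \ln\beta\geq\ln(1+\alpha)+\frac{\ln3-1}{L-1}\geq\frac{1+\ln(1+\alpha)}{11L}.
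\]
Also $\ln k/(1+\ln(1+\alpha))\leq H-1$, because $\ln(1+\alpha)\leq\alpha$. So there
are at most $11L(L+H)$ passes.
\end{proof}

This establishes the guarantee for MSCP. The rest of this subsection shows that \sgc
attains it as well.

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
Given that $R$ misses some elements of $\OPT$, it contains any further one with
probability at least $s/n\geq\rho$. So $R$ meets $\OPT$ with probability at least
$kq$. When it does, pick $o\in R\cap\OPT$ uniformly. By symmetry, each element of
$\OPT$ is picked with probability at least $q$. The truncated gain of $u$ is
nonnegative and at least that of the picked element. Its expectation is therefore at
least
\[
 q\sum_{o\in\OPT}\Delta f_\tau(S,o)
 =q\sum_{o\in\OPT}\min\{\Delta f(S,o),D(S)\}\geq qD(S),
\]
by \eqref{eq:def}.
\end{proof}

We also need one numerical inequality. Without rounding we would have $\rho=L^2/T$ in
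it, and the second paragraph of its proof would be unnecessary.

\begin{claim}\label{claim:num}
Let $T\geq Lk$, $\rho=\min\{1,L^2/(T+1)\}$ and $q=(1-(1-\rho)^k)/k$. Then
$(1-q)^T\leq\epsilon/2$.
\end{claim}
\begin{proof}
Put $c=L(1-e^{-L})$. Since $Le^{-L}\leq1/e<\ln(3/2)$, we have $e^{-c}\leq\epsilon/2$,
so it suffices to show $(1-q)^T\leq e^{-c}$. If $\rho=1$, then
$(1-q)^T\leq e^{-T/k}\leq e^{-c}$. Otherwise let $F(v)=k/(1-e^{-k/v})$. As
$kL/T\leq1$, concavity gives $1-e^{-kL^2/T}\geq(kL/T)(1-e^{-L})$, that is,
$F(T/L^2)\leq T/c$.

For $0<z<1$ let $\phi(z)=-1/\ln(1-z)$. Comparing power series gives
$-\ln(1-z)\geq z/(1-z/2)$, so $\phi(z)\leq1/z-1/2$. In particular
$\phi(\rho)\leq T/L^2+1/2$. Moreover $F(\phi(\rho))=1/q$, and
$F'(v)=(y/\sinh y)^2\in(0,1)$ with $y=k/(2v)$. Hence
\[
 \phi(q)\leq F(\phi(\rho))-\tfrac12\leq F(T/L^2)\leq T/c,
\]
and $(1-q)^T=e^{-T/\phi(q)}\leq e^{-c}$.
\end{proof}

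\begin{proof}[Proof of Theorem~\ref{thm:stoch}]
Let $N=\lceil Lk\rceil$, $K=g_N$ and $T=\min\{\lfloor LK\rfloor,\lceil nL^2\rceil\}$.
Then
\[
 Lk\leq T\leq LK\leq(1+\alpha)N\leq(1+\alpha)\lceil L\rceil k.
\]
The third inequality holds by the minimality of $g_N$, or by $L\leq N$ if $K$ is the
first guess. In rounds $r\leq T$ we have $g_r\leq K$. The sampled fraction of $U$ is
thus at least $\min\{1,\max\{L/K,1/n\}\}$, which is at least the $\rho$ of
Claim~\ref{claim:num}.

Run all $m$ copies for $T$ rounds, ignoring the stopping rule, so that they are
independent. Lemma~\ref{lem:sample} and Claim~\ref{claim:num} give
$\mathbb{E}[D(S_i)]\leq(1-q)^T\tau\leq\epsilon\tau/2$. By Markov's inequality, all $m$
deficits exceed $\epsilon\tau$ with probability at most $2^{-m}\leq\delta$. Outside
this event the algorithm stops by round $T$, and its output has at most $T$ elements.

In these rounds each copy makes at most $T+nL\sum_{r\leq T}1/g_r$ queries. Here
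$T\leq nL^2+1$, and since $g_r$ is nondecreasing,
\[
 \sum_{r\leq T}\frac1{g_r}\leq\int_0^{LK}\frac{dr}{g_r}
 =L\Big(1+\frac{\alpha}{1+\alpha}\log_{1+\alpha}\frac{K}{1+\alpha}\Big)\leq2LH.
\]
The last step uses $K/(1+\alpha)\leq N/L\leq2k$ and
$\alpha/(1+\alpha)\leq\ln(1+\alpha)$. The total is $O(mnL^2H)$.
\end{proof}

\paragraph{Remark.}
The schedule $g_r$ follows the description and analysis of \citeauthor{CC}. Their
pseudocode raises the guess at most once per round, so for small $\alpha$ it can lag
behind $g_r$. This only enlarges the samples, and the approximation guarantee is
unchanged. A lagging guess is raised at the end of its round, so each guess lags at
most once. The extra cost is therefore at most
$mnL\sum_{j\geq1}(1+\alpha)^{-j}=mnL/\alpha$ queries, which the bound absorbs for any
fixed $\alpha$. Some such term is necessary for that variant, since it becomes the
ordinary greedy algorithm as $\alpha\to0$.

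\subsection{Additional content for Section \ref{sec:non}}

\begin{proof}[Proof of Lemma~\ref{lem:stream}]
Suppose that no such $X$ exists. Put $w=\epsilon\tau/(2g)$ and fix $j$. Every element
entered $S_j$ with gain at least $w$, because earlier thresholds were larger. Thus
$|S_j|<2g/\epsilon-2g$, since otherwise its first
$\lceil2g/\epsilon-2g\rceil\leq2g/\epsilon$ elements would have value at least
$(1-\epsilon)\tau$. It follows that $X_j=S_j\cup(\OPT\cap W)$ has at most
$2g/\epsilon$ elements, so $f(X_j)<(1-\epsilon)\tau$. It also follows that $S_j$
rejected each $o\in\OPT\setminus W$ in this pass for having gain below $w$, so
$\Delta f(X_j,o)<w$. By \eqref{eq:sub},
\[
 f(\OPT\cup S_j)\leq f(X_j)+kw<(1-\epsilon/2)\tau\leq(1-1/p)f(\OPT).
\]
Applying \eqref{eq:sub} to the disjoint sets $S_1,\dots,S_p$ now gives
\[
 f(\OPT\cup W)\leq f(\OPT)+\sum_{j=1}^p\big(f(\OPT\cup S_j)-f(\OPT)\big)<0,
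\]
which contradicts the nonnegativity of $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stream}]
By Lemma~\ref{lem:stream}, the algorithm stops no later than the first guess
$g\geq k$. This is guess number $\max\{1,\lceil\log_{1+\alpha}k\rceil\}$, and it is at
most $(1+\alpha)k$. The bounds follow because the output has at most $2g/\epsilon$
elements, each element is tested against at most $p$ sets per pass, and
$|W|\leq p\lceil2g/\epsilon\rceil$.
\end{proof}

\end{document}
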